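\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bX{\mathbb{X}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cG{\mathcal{G}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathring{\mathcal{X}}}
\newcommand\trho{\widetilde{\rho}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ee{\mathrm{e}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Diffusion-wave equations in non-smooth domains]
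{Sharp weighted Sobolev space theory for the heat equation and the time-fractional diffusion-wave equation in non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Dirichlet problem for $\partial_t^\alpha u=\Delta u+f$, $0<\alpha<2$, in open sets admitting the Hardy inequality. For $\alpha\le1$, J.~Seo proved $L_p$-solvability with the weight $\psi^\mu$, where $\psi$ is a superharmonic Harnack function and $-1/p<\mu<1-1/p$. We prove $L_q(L_p)$-solvability, with any Muckenhoupt weight in time, for the weights $\psi_1^{\mu_1}\psi_2^{-\mu_2}$, $0\le\mu_1<1-1/p$, $0\le\mu_2<1/p$, in the range
$$
0<\alpha<2-\tfrac2\pi\arcsin(\mu_1+\mu_2).
$$
This range is optimal, and its endpoint fails. Conversely, an estimate uniform in time for a Harnack weight forces both the Hardy inequality and the above form of the weight. For powers of the boundary distance, and in uniform domains, every $\alpha\in(0,2)$ is allowed. The solvability follows from a bounded $H^\infty$-calculus for the Dirichlet Laplacian, whose optimal angle on this class of weights is $\arcsin(\mu_1+\mu_2)$.
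\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\partial_t^\alpha$ be the Caputo derivative of order $\alpha\in(0,2)$. The equation
\begin{equation}\label{eq}
\partial_t^\alpha u=\Delta u+f\quad\text{in }(0,T)\times\Omega\quad;\quad u|_{(0,T)\times\partial\Omega}=0
\end{equation}
is the heat equation for $\alpha=1$. It models subdiffusion for $\alpha<1$, and waves in viscoelastic media for $\alpha>1$. We study it in open sets $\Omega\subsetneq\bR^d$ about which we assume only the Hardy inequality
\begin{equation}\label{hardy}
\int_\Omega|v|^2\rho^{-2}\dd x\le \mathrm C_0\int_\Omega|\nabla v|^2\dd x\quad\text{for all }v\in C_c^\infty(\Omega),
\end{equation}
where $\rho(x):=d(x,\partial\Omega)$.

Our starting point is the main theorem of Seo \cite[Theorem 4.8]{Seo}. For the Laplacian it reads as follows. Assume \eqref{hardy}, and let $\Psi$ be a smooth version of $\psi^\mu$, where $\psi$ is a superharmonic Harnack function and $-1/p<\mu<1-1/p$. If $0<\alpha\le1$, then \eqref{eq} is uniquely solvable in $L_p\big((0,T);\Psi H^{\gamma+2}_{p,d-2}(\Omega)\big)$ for every $\gamma\in\bR$. These spaces are recalled in Section \ref{sec2}; for integers $n\ge0$,
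$$
\|u\|^p_{\Psi H^n_{p,\theta}(\Omega)}\simeq\sum_{k=0}^n\int_\Omega|\rho^kD^ku|^p\,\Psi^{-p}\rho^{\theta-d}\dd x.
$$
In this paper we determine the orders $\alpha$, the weights $\Psi$, and the open sets $\Omega$ to which this theorem extends.

\subsection{Historical remarks}
The theory in the spaces $H^\gamma_{p,\theta}$ goes back to Krylov \cite{Kr} for the half-space and to Kim and Krylov \cite{KK} for $C^1$-domains. Kim \cite{Kim} treated bounded domains satisfying \eqref{hardy}, for a small range of $\theta$. Superharmonic weights were brought into this theory by Seo \cite{SeoP,Seo}. For the whole range $0<\alpha<2$, Han, Kim, and Park obtained weighted estimates in $\bR^d$ \cite{HKP1} and in $C^1$-domains \cite{HKP2}.

A second line of work concerns the $H^\infty$-calculus of the Dirichlet Laplacian in weighted spaces. It covers the half-space and $C^2$-domains \cite{LV,Ro}, bounded $C^1$- and $C^{1,\lambda}$-domains \cite{LLRV}, and $C^2$-cones \cite{CLW}. The proofs use a flattening of the boundary or sharp heat kernel bounds, and the case of Lipschitz domains is raised as a question in \cite[Section 1]{LLRV}. For submarkovian semigroups on weighted $L_2$-spaces, see \cite{DKP}.

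Neither flattening nor sharp kernel bounds are available under \eqref{hardy} alone. The proof in \cite{Seo} avoids them, but it rests on the inequality $\int_0^T|u|^{p-2}u\,\partial_t^\alpha u\dd t\ge0$. This restricts it to $\alpha\le1$ and to equal exponents in time and space.

\subsection{Main result and its applications}
Consider the weights
\begin{equation}\label{weight}
\Psi\simeq\psi_1^{\mu_1}\psi_2^{-\mu_2},\qquad 0\le\mu_1<1-\frac1p,\quad 0\le\mu_2<\frac1p,
\end{equation}
where $\psi_1,\psi_2$ are superharmonic Harnack functions. The weights of \cite{Seo} are those with $\mu_1\mu_2=0$, and then $\mu_1+\mu_2=|\mu|$.

\begin{thm}[see Theorem \ref{main}]\label{intro1}
Let $p,q\in(1,\infty)$, $\gamma\in\bR$, $w\in A_q(\bR)$, and $0<T\le\infty$. Assume \eqref{hardy}, \eqref{weight}, and
\begin{equation}\label{range}
0<\alpha<2-\frac2\pi\arcsin(\mu_1+\mu_2).
\end{equation}
Then for every $f\in L_q\big((0,T),w;\Psi H^\gamma_{p,d+2p-2}(\Omega)\big)$, equation \eqref{eq} with zero initial data has a unique solution in $L_q\big((0,T),w;\Psi H^{\gamma+2}_{p,d-2}(\Omega)\big)$. The solution operator is bounded uniformly in $T$.
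\end{thm}

The upper bound in \eqref{range} always exceeds $1$. Theorem \ref{main} also covers nonzero initial data, and Theorem \ref{calculus} provides the $H^\infty$-calculus. The hypotheses are optimal in the following sense.

\begin{thm}[see Theorems \ref{converse} and \ref{sharp}]\label{intro2}\leavevmode
\begin{enumerate}
\item Let $\Psi$ be any regular Harnack function in any open set $\Omega\subsetneq\bR^d$. Suppose that the solutions of the Dirichlet problem satisfy the estimate of Theorem \ref{intro1} for some $\alpha$ and $q$, with $\gamma=0$, $w=1$, and $T=\infty$. Then \eqref{hardy} and \eqref{weight} hold.
\item For each $d\ge2$ there are a bounded domain satisfying \eqref{hardy} and positive harmonic functions $\psi_1,\psi_2$ with the following property. For all $p,q,\mu_1,\mu_2,T$ as above, the estimate fails for every $\alpha\in(0,2)$ outside \eqref{range}.
\end{enumerate}
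\end{thm}

The obstruction in (2) is exponential growth of $\Psi$ along thin parts of $\Omega$. When such growth is absent, we obtain all $\alpha\in(0,2)$ and a calculus of angle zero. This is so in the following cases (see Section \ref{sec6}).

\smallskip\noindent
\textbf{1) Convex domains and the totally vanishing exterior Reifenberg condition.} We obtain solvability in $H^{\gamma+2}_{p,\theta}(\Omega)$ for $d-p-1<\theta<d-1$.

\smallskip\noindent
\textbf{2) Domains with fat or thin exterior.} The ranges of $\theta$ found in \cite{Seo} for $\alpha\le1$ remain valid. This includes all bounded Lipschitz domains.

\smallskip\noindent
\textbf{3) Uniform domains satisfying \eqref{hardy}.} Every weight \eqref{weight} is allowed.

\smallskip
The main new step is Lemma \ref{kernel}. It bounds a smoothed resolvent kernel at a complex parameter by the $s$-th power of a kernel at a real parameter, outside a sector of angle $\arcsin s$. For this we use Agmon's method \cite{Ag}, with a weight obtained from the supersolution construction of Devyver, Fraas, and Pinchover \cite{DFP}. The localization argument is Krylov's \cite{Kr}, in the form used in \cite{Seo}. Theorem \ref{intro2}.(1) adapts the factorization argument for $A_p$-weights in \cite{CJR}.

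We treat only the Laplacian. The results of \cite{Seo} for time-measurable coefficients are not improved here, and the smooth-domain results in \cite{CLW,HKP2,LLRV} include weights or coefficients outside our setting. For $\alpha\le1$, $q=p$, and $w=1$, sufficiency of \eqref{weight} could also be derived from \cite{Seo} by interpolation; in that case the new assertion is necessity.

\subsection{Notations}
\begin{itemize}
\item Functions are complex-valued, $p\in(1,\infty)$, and $p':=p/(p-1)$.
\item We write $a\lesssim b$ for $a\le Nb$, and $a\simeq b$ for $a\lesssim b\lesssim a$. The constant $N$ never depends on $T$, on the spectral parameter $\lambda$, or on a summation index.
\item $\Sigma_\omega:=\{z\ne0:|\arg z|<\omega\}$ and $\Lambda_\omega:=\{\lambda\neq0:|\arg\lambda|\le\pi-\omega\}$.
\item $\mathrm d\nu:=\rho^{-2}\dd x$, and $\widehat f$ is the Laplace transform in $t$.
\item $A$ is the self-adjoint operator $-\Delta$ in $L_2(\Omega)$ with form domain $\mathring W^1_2(\Omega)$. We put $R_\lambda:=(\lambda+A)^{-1}$ and $R:=R_1$.
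\end{itemize}

\section{Preliminary}\label{sec2}

\subsection{Fractional calculus}
Put $I^\alpha g(t):=\Gamma(\alpha)^{-1}\int_0^t(t-r)^{\alpha-1}g(r)\dd r$. Then $I^\alpha I^\beta=I^{\alpha+\beta}$, the operator $I^\alpha$ is injective, and $\widehat{I^\alpha g}(z)=z^{-\alpha}\widehat g(z)$. If $u$ is smooth and vanishes near $t=0$, then $\partial_t^\alpha u=I^{2-\alpha}u''$ and $u=I^\alpha\partial_t^\alpha u$.

For $f\in C_c^\infty((0,\infty)\times\Omega)$, the usual $\mathring W_2^1(\Omega)$-valued solution of \eqref{eq} with zero initial data is
\begin{equation}\label{dirichlet}
\cS_\alpha f(t):=\frac1{2\pi i}\int_{\Re z=c}\ee^{zt}R_{z^\alpha}\widehat f(z)\dd z .
\end{equation}
The integral does not depend on $c>0$, and $\widehat{\cS_\alpha f}(z)=R_{z^\alpha}\widehat f(z)$ for $\Re z>0$.

\subsection{Superharmonic functions and Harnack functions}
The first two notions below are taken from \cite{SeoP,Seo}.

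\begin{defn}\leavevmode
\begin{enumerate}
\item A measurable function $\psi:\Omega\to(0,\infty)$ is a \emph{Harnack function} if $\operatorname{ess\,sup}\psi\lesssim\operatorname{ess\,inf}\psi$ on the balls $B_x:=B(x,\rho(x)/2)$, uniformly in $x\in\Omega$.
\item A positive $\Psi\in C^\infty(\Omega)$ is a \emph{regular Harnack function} if $|D^k\Psi|\le C^{(k)}\rho^{-k}\Psi$ for all $k$.
\item We call $\Psi$ \emph{subexponential} if for each $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{subexp}
\Psi(y)\le C_\delta\Psi(x)\exp\Big(\frac{\delta|x-y|}{\rho(x)\wedge\rho(y)}\Big)\quad\text{for all }x,y\in\Omega.
\end{equation}
\end{enumerate}
\end{defn}

Regular Harnack functions are Harnack functions, and each Harnack function is comparable to a regular one \cite[Lemma 2.8]{Seo}. We fix a regular Harnack function $\trho\simeq\rho$, with constants depending only on $d$.

\begin{assumption}\label{ass}
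The set $\Omega$ satisfies \eqref{hardy}, and $\Psi$ is a regular Harnack function satisfying \eqref{weight} with superharmonic Harnack functions $\psi_1,\psi_2$. We put
$$
\omega_*:=\begin{cases}0&\text{if $\Psi$ is subexponential},\\ \arcsin(\mu_1+\mu_2)&\text{otherwise}.\end{cases}
$$
\end{assumption}

By the \emph{data} we mean $d,p,\mu_1,\mu_2,\mathrm C_0,(C^{(k)})$, the constant in \eqref{weight}, and, in the subexponential case, $(C_\delta)$. They are invariant under dilations.

We need two classical facts. First, if $0<\phi\in C^1(\Omega)\cap W^2_{2,\mathrm{loc}}(\Omega)$, then integration by parts gives
\begin{equation}\label{ground}
\int_\Omega\frac{-\Delta\phi}{\phi}|v|^2\dd x\le\int_\Omega|\nabla v|^2\dd x\quad\text{for all }v\in C_c^\infty(\Omega).
\end{equation}
The second is a comparison principle.

\begin{lemma}\label{comp}
Assume \eqref{hardy}, and let $V=1$ or $V=1+\rho^{-2}$. Let $\psi$ be a superharmonic Harnack function, and let $u\in\mathring W^1_2(\Omega)$ solve $(V-\Delta)u=g\in L_{2,\mathrm{loc}}(\Omega)$. If $g\geq0$, then $u\ge0$. If $g\le V\psi$, then $u\le\psi$.
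\end{lemma}

\begin{proof}
Exhaust $\Omega$ by open sets $\Omega_j\Subset\Omega$, and let $u_j\in\mathring W^1_2(\Omega_j)$ solve the same equation in $\Omega_j$. It is the projection of $u$ with respect to the energy norm, so $u_j\to u$ in $\mathring W_2^1(\Omega)$. Being locally bounded and superharmonic, $\psi$ lies in $W^1_{2,\mathrm{loc}}(\Omega)$. Testing with $u_j^-$ and with $(u_j-\psi)^+\in\mathring W^1_2(\Omega_j)$ gives $u_j\ge0$ and $u_j\le\psi$, respectively.
\end{proof}

\subsection{Weighted function spaces}
Let $\Psi$ be a regular Harnack function. Fix $0\le\zeta\in C_c^\infty((\ee^{-1},\ee))$ with $\sum_{n\in\bZ}\zeta(\ee^{-n}\cdot)=1$ on $\bR_+$. Put
$$
\zeta_n:=\zeta(\ee^{-n}\trho),\qquad\eta_n:=\zeta_{n-1}+\zeta_n+\zeta_{n+1},\qquad f_{[n]}:=(\zeta_n\Psi^{-1}f)(\ee^n\cdot).
$$
Note that $\eta_n=1$ near $\operatorname{supp}\zeta_n$. Let $H_p^\gamma$ be the Bessel potential space on $\bR^d$. Then $\Psi H^\gamma_{p,\theta}(\Omega)$ is the space of distributions on $\Omega$ with
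$$
\|f\|^p_{\Psi H^\gamma_{p,\theta}(\Omega)}:=\sum_{n\in\bZ}\ee^{n\theta}\|f_{[n]}\|^p_{H^\gamma_p}<\infty .
$$
We abbreviate
$$
X^\gamma_\tau:=\Psi H^\gamma_{p,d-2+\tau p}(\Omega),\qquad |f|_\tau:=\|\Psi^{-1}\rho^\tau f\|_{L_p(\nu)} .
$$
Solutions will take values in $X_0^{\gamma+2}$, and free terms in $X_2^\gamma$.

\begin{lemma}[{\cite[Subsection 2.4]{Seo}}]\label{spaces}
The spaces $X^\gamma_\tau$ are Banach spaces which decrease as $\gamma$ increases, and $C_c^\infty(\Omega)$ is dense in the intersection of any two of them. Moreover, $\|f\|_{X^0_\tau}\simeq|f|_\tau$, and $D_i:X_\tau^{\gamma+1}\to X^\gamma_{\tau+1}$ is bounded.
\end{lemma}

For $|m-n|\le3$ and each multi-index $\beta$, the functions
\begin{equation}\label{mult}
\ee^{n|\beta|}\big(\Psi^{\mp1}D^\beta(\Psi^{\pm1}\zeta_m)\big)(\ee^n\cdot)
\end{equation}
are bounded in every $C^k(\bR^d)$, uniformly in $n$. They are therefore uniformly bounded multipliers of $H_p^\gamma$. In particular,
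\begin{equation}\label{layers}
\|f\|^p_{X^\gamma_\tau}\simeq\sum_n\|\zeta_nf\|_{X^\gamma_\tau}^p,\qquad\|\zeta_nf\|_{X^\gamma_{\tau+a}}\simeq\ee^{na}\|\zeta_nf\|_{X^\gamma_\tau},
\end{equation}
and whenever $\operatorname{supp}g_n\subset\operatorname{supp}\eta_n$,
\begin{equation}\label{synth}
\Big\|\Psi\sum_ng_n\Big\|^p_{X^\gamma_\tau}\lesssim\sum_n\ee^{n(d-2+\tau p)}\|g_n(\ee^n\cdot)\|^p_{H^\gamma_p}.
\end{equation}
Finally, $|z+1+|\xi|^2|\gtrsim|z|+1+|\xi|^2$ for $z\in\Lambda_\omega$, $0<\omega<\pi$. Mikhlin's theorem thus gives
\begin{equation}\label{mikhlin}
\|(z+1-\Delta)^{-1}g\|_{H_p^{\gamma+2-\kappa}}\lesssim|z|^{-\kappa/2}\|g\|_{H^\gamma_p},\qquad z\in\Lambda_\omega,\quad0\le\kappa\le2 .
\end{equation}

\section{Key estimates for the resolvent}

Assumption \ref{ass} is in force in this section. Put
$$
\vartheta:=\min\Big(\frac1{p'}-\mu_1,\frac1p-\mu_2\Big),\qquad a_0:=\min\Big(\frac12,\frac{\vartheta}{\sqrt{2\mathrm C_0}}\Big).
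$$

\begin{thm}\label{key}
Let $\omega_*<\omega<\pi$ and $|a|\le a_0$. Then
$$
|R_\lambda f|_a\le N|f|_{a+2}\quad\text{for all }\lambda\in\Lambda_\omega\text{ and }f\in C_c^\infty(\Omega),
$$
where $N$ depends only on the data and $\omega$.
\end{thm}

The proof uses three lemmas. The first is the resolvent form of \cite[Lemma 4.11]{Seo}.

\begin{lemma}[Higher order estimates]\label{local}
Let $0<\omega<\pi$, $\lambda\in\Lambda_\omega$, and $\gamma_0,\gamma,\tau\in\bR$. If $u\in X_\tau^{\gamma_0}$ and $f:=(\lambda-\Delta)u\in X^\gamma_{\tau+2}$, then for $0\le\kappa\le2$,
$$
|\lambda|^{\kappa/2}\|u\|_{X^{\gamma+2-\kappa}_{\tau+\kappa}}\lesssim\|u\|_{X^{\gamma_0}_\tau}+\|f\|_{X^\gamma_{\tau+2}} .
$$
\end{lemma}

\begin{proof}
Suppose first that $\gamma_0\ge\gamma+1$. On $\bR^d$ we have $(\ee^{2n}\lambda+1-\Delta)u_{[n]}=\ee^{2n}f_{[n]}+g_n$, where
$$
g_n:=u_{[n]}-\ee^{2n}\big(2\nabla(\zeta_n\Psi^{-1})\cdot\nabla u+u\Delta(\zeta_n\Psi^{-1})\big)(\ee^n\cdot).
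$$
Near $\operatorname{supp}\zeta_n$ write $u=\Psi\cdot\eta_n\Psi^{-1}u$. By \eqref{mult}, $\|g_n\|_{H_p^\gamma}\lesssim\sum_{|m-n|\le1}\|u_{[m]}\|_{H_p^{\gamma+1}}$. By \eqref{mikhlin},
$$
|\lambda|^{\kappa/2}\ee^{n\kappa}\|u_{[n]}\|_{H_p^{\gamma+2-\kappa}}\lesssim\ee^{2n}\|f_{[n]}\|_{H_p^\gamma}+\|g_n\|_{H_p^\gamma}.
$$
Summing $p$-th powers with the weights $\ee^{n(d-2+\tau p)}$ proves the claim. If $\gamma_0<\gamma+1$, apply this with $\gamma_0-1$ in place of $\gamma$ and $\kappa=0$. This raises $\gamma_0$ by one, and finitely many repetitions lead to the first case.
\end{proof}

The second lemma deals with a real parameter. Weights built from two positive solutions were used for Green operators by Pinchover \cite{Pi}.

\begin{lemma}\label{real}
If $|a|\le a_0$ and $f\in L_2(\Omega)$, then $|Rf|_a+|Rf|_{a+2}\lesssim|f|_{a+2}$.
\end{lemma}

\begin{proof}
For $f\in L_2(\nu)$ let $Sf\in\mathring W^1_2(\Omega)$ solve $(1+\rho^{-2}-\Delta)Sf=\rho^{-2}f$. By \eqref{hardy} and Lemma \ref{comp}, $S$ is a bounded, symmetric, positivity preserving operator on $L_2(\nu)$. Extend it to nonnegative measurable functions by monotone convergence. Lemma \ref{comp} gives $S\psi\le\psi$ for $\psi\in\{1,\psi_1,\psi_2\}$.

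\textbf{Step 1.} Let $b^2\le1/(2\mathrm C_0)$ and $h:=((\rho\vee j^{-1})\wedge j)^b$, so that $|\nabla h|\le|b|h/\rho$. For real $f$ and $u=Sf$,
$$
\int_\Omega\nabla u\cdot\nabla(h^2u)\dd x=\int_\Omega\big(|\nabla(hu)|^2-|\nabla h|^2u^2\big)\dd x\ge\frac1{2\mathrm C_0}\|hu\|^2_{L_2(\nu)} .
$$
Testing the equation with $h^2u$ and letting $j\to\infty$, we obtain
\begin{equation}\label{contr}
\|\rho^bSf\|_{L_2(\nu)}\le c_0\|\rho^bf\|_{L_2(\nu)},\qquad c_0:=\frac{2\mathrm C_0}{1+2\mathrm C_0}<1 .
\end{equation}

\textbf{Step 2.} Put $\cB(f,g):=\int g\,Sf\dd\nu$ for $f,g\ge0$. Let $F,G\ge0$ have norm one in $L_p(\nu)$ and $L_{p'}(\nu)$, respectively. Consider the following pairs and exponents:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
f_i&\psi_1&1&\psi_2^{-1}F^p&F^p&\rho^{-a/\vartheta}F^{p/2}\\
g_i&\psi_1^{-1}G^{p'}&G^{p'}&\psi_2&1&\rho^{a/\vartheta}G^{p'/2}\\
\theta_i&\mu_1&\frac1{p'}-\mu_1-\frac\vartheta2&\mu_2&\frac1p-\mu_2-\frac\vartheta2&\vartheta
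\end{array}
$$
The $\theta_i$ are nonnegative with sum one. By $S\psi\le\psi$ and symmetry, $\cB(f_i,g_i)\le1$ for $i\le4$. By \eqref{contr}, $\cB(f_5,g_5)\le c_0$. With $\Psi_0:=\psi_1^{\mu_1}\psi_2^{-\mu_2}$, H\"older's inequality for the positive form $\cB$ yields
$$
\cB(\Psi_0\rho^{-a}F,\Psi_0^{-1}\rho^aG)=\cB\Big(\prod_if_i^{\theta_i},\prod_ig_i^{\theta_i}\Big)\le\prod_i\cB(f_i,g_i)^{\theta_i}\le c_0^\vartheta .
$$
Thus $S$ is a strict contraction for the norm $\|\Psi_0^{-1}\rho^a\cdot\|_{L_p(\nu)}\simeq|\cdot|_a$.

\textbf{Step 3.} Let $0\le f\in L_2(\Omega)$ have compact support in $\Omega$. Then $Rf\in L_2(\nu)$ and $Rf=S(\rho^2f+Rf)$. By \eqref{contr} with $b=0$, $Rf=\sum_{k\ge1}S^k(\rho^2f)$. Step 2 now gives $|Rf|_a\lesssim|f|_{a+2}$. This extends to all $f\in L_2(\Omega)$ by positivity and monotone convergence. The bound for $|Rf|_{a+2}$ follows from Lemma \ref{local} with $\lambda=1$ and $\kappa=2$.
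\end{proof}

The operator $R$ is dominated by $(1-\Delta)^{-1}$ on $\bR^d$, and the kernel of $(1-\Delta)^{-2d}$ is $O(\ee^{-|x|/2})$. Hence $R^{2d}$ has a symmetric kernel $K$ such that, almost everywhere,
\begin{equation}\label{K}
0\le K(x,y)\lesssim\ee^{-|x-y|/2},\qquad\int_\Omega K(x,y)\psi_i(y)\dd y\le\psi_i(x)\quad(i=1,2).
\end{equation}
The last inequality follows from Lemma \ref{comp}. In particular $\|R^dg\|_2\lesssim\|g\|_1$. Therefore $R^dR_\lambda R^d$ maps $L_1$ to $L_\infty$, and has a bounded kernel $K_\lambda$. The next lemma holds in every open set.

\begin{lemma}\label{kernel}
Let $0<s<1$ and $\lambda\in\bC\setminus(-\infty,0]$, and suppose that the distance from $1-\lambda$ to $\Sigma_{\arcsin s}$ is at least $1$. Then
$$
|K_\lambda(x,y)|\le N(d)\,K(x,y)^s\quad\text{for almost all }(x,y).
$$
\end{lemma}

\begin{proof}
For $i=1,2$ let $0\le g_i\in C_c^\infty(\Omega)$ with $\|g_i\|_1=1$, and put $\phi_i:=R^dg_i$. These functions are smooth, bounded, and nonnegative, and $\Delta\phi_i\le\phi_i$.

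\textbf{Step 1.} For $\epsilon>0$ put
$$
h:=\frac12\log\frac{\phi_2+\epsilon}{\phi_1+\epsilon},\qquad\phi:=\sqrt{(\phi_1+\epsilon)(\phi_2+\epsilon)} .
$$
As in \cite{DFP}, differentiation gives
$$
\frac{\Delta\phi}\phi=\frac12\sum_{i=1,2}\frac{\Delta\phi_i}{\phi_i+\epsilon}-|\nabla h|^2\le1-|\nabla h|^2 .
$$
By \eqref{ground} and Fatou's lemma,
\begin{equation}\label{hw}
\int_\Omega|\nabla h|^2|v|^2\dd x\le\int_\Omega\big(|\nabla v|^2+|v|^2\big)\dd x\quad\text{for all }v\in\mathring W^1_2(\Omega).
\end{equation}
Since $h$ is smooth and bounded, it follows that multiplication by $\ee^{\pm sh}$ preserves $\mathring W_2^1(\Omega)$.

\textbf{Step 2.} Put $u:=R_\lambda\phi_1$ and $v:=\ee^{sh}u$. Testing the equation for $u$ with $\ee^{sh}\bar v$ gives
\begin{equation}\label{test}
Q-(1-\lambda)\|v\|_2^2=\int_\Omega\ee^{sh}\phi_1\bar v\dd x,
\end{equation}
where
$$
Q:=\int_\Omega\Big(|\nabla v|^2+|v|^2-s^2|\nabla h|^2|v|^2+2is\nabla h\cdot\Im(\bar v\nabla v)\Big)\dd x .
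$$
Let $J:=1_{\{v\ne0\}}|v|^{-1}\Im(\bar v\nabla v)$ and $H:=\|v\nabla h\|_2$. Then $|\nabla v|^2=|\nabla|v||^2+|J|^2$ almost everywhere. Applying \eqref{hw} to $|v|$, we find
$$
\Re Q\ge(1-s^2)H^2+\|J\|_2^2\ge2\sqrt{1-s^2}\,H\|J\|_2,\qquad|\Im Q|\le2sH\|J\|_2 .
$$
So $Q$ lies in the closure of $\Sigma_{\arcsin s}$, and the left side of \eqref{test} has modulus at least $\|v\|_2^2$. Hence $\|v\|_2\le\|\ee^{sh}\phi_1\|_2$, and
$$
\Big|\int_\Omega(R_\lambda\phi_1)\phi_2\dd x\Big|\le\|\ee^{sh}\phi_1\|_2\,\|\ee^{-sh}\phi_2\|_2 .
$$

\textbf{Step 3.} We have $\ee^{2sh}\phi_1^2\le\phi_1^{2-s}\phi_2^s+\phi_1^2\big(\epsilon/(\phi_1+\epsilon)\big)^s$. Dominated convergence and H\"older's inequality give
$$
\limsup_{\epsilon\to0}\|\ee^{sh}\phi_1\|_2^2\le\Big(\int_\Omega\phi_1\phi_2\dd x\Big)^s\|\phi_1\|_2^{2-2s},
$$
and likewise for $\ee^{-sh}\phi_2$. Since $\|\phi_i\|_2\le N(d)$, we conclude that
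$$
\Big|\iint K_\lambda(x,y)g_2(x)g_1(y)\dd x\dd y\Big|\le N(d)\Big(\iint K(x,y)g_2(x)g_1(y)\dd x\dd y\Big)^s .
$$
Finally, let $g_2\otimes g_1$ run through an approximate identity at a common Lebesgue point of $K$ and $K_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Choose $s\in(0,1)$ with $\omega_*<\arcsin s<\omega$. There is $L=L(s,\omega)$ such that Lemma \ref{kernel} applies to all $\lambda\in\Lambda_\omega$ with $|\lambda|=L$. The data and the asserted estimate are invariant under dilations, so we may assume $|\lambda|=L$. Let $\chi:=1_{\{\rho\ge\epsilon\}}$, with $\epsilon>0$ to be chosen. All operators below act on $L_2(\Omega)\cap X^0_{a+2}$.

\textbf{Step 1. The region $\rho<\epsilon$.} Put $W:=(1-\lambda)(1-\chi)R$. By Lemma \ref{real} and \eqref{hardy},
$$
|Wf|_{a+2}\lesssim\epsilon^2|Rf|_a\lesssim\epsilon^2|f|_{a+2},\qquad\|Wf\|_2\lesssim\epsilon\|\nabla Rf\|_2\le\epsilon\|f\|_2 .
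$$
Fix $\epsilon$ so that $W$ has norm at most $1/2$ in both norms. Then $B:=R(1-W)^{-1}$ satisfies
$$
|Bf|_a+|Bf|_{a+2}\lesssim|f|_{a+2}.
$$
In $L_2(\Omega)$, $B$ is the inverse of $\lambda+A+V$, where $V:=(1-\lambda)\chi$. Two applications of the resolvent identity give
$$
R_\lambda=B+BVB+BVR_\lambda VB .
$$
It therefore suffices to bound $\chi R_\lambda\chi$ in the norm $|\cdot|_{a+2}$. Moreover,
$$
R_\lambda=\sum_{j=1}^{2d}(1-\lambda)^{j-1}R^j+(1-\lambda)^{2d}R^dR_\lambda R^d,
$$
and $R$ is bounded in that norm by Lemma \ref{real}. It remains to show that
$$
k(x,y):=\chi(x)\chi(y)\,|K_\lambda(x,y)|\,\frac{\Psi(y)}{\Psi(x)}\Big(\frac{\rho(x)}{\rho(y)}\Big)^{a+2-2/p}
$$
is the kernel of a bounded operator on $L_p(\Omega)$.

\textbf{Step 2. The region $\rho\ge\epsilon$.} If $\chi(x)\chi(y)\neq0$, then $\rho(x)/\rho(y)$ and its reciprocal are at most $1+|x-y|/\epsilon$. By Lemma \ref{kernel},
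$$
k(x,y)\lesssim\chi(x)\chi(y)(1+|x-y|)^3K(x,y)^s\,\Psi(y)/\Psi(x).
$$
If $\Psi$ is subexponential, use \eqref{K} and \eqref{subexp} with $\delta=s\epsilon/4$. This gives $k(x,y)\lesssim\ee^{-s|x-y|/8}$, which suffices.

Otherwise $s>\mu_1+\mu_2$. By \eqref{weight} and \eqref{K}, for some $c>0$ we have $k\lesssim k_1^{\mu_1}k_2^{\mu_2}k_3^{1-\mu_1-\mu_2}$, where
$$
k_1:=K(x,y)\frac{\psi_1(y)}{\psi_1(x)},\qquad k_2:=K(x,y)\frac{\psi_2(x)}{\psi_2(y)},\qquad k_3:=\ee^{-c|x-y|}.
$$
Also $\int k_1\dd y\le1$ and $\int k_2\dd x\le1$. For nonnegative $F=F(y)$ and $G=G(x)$, H\"older's inequality gives
\begin{align*}
\iint kFG&\lesssim\Big(\iint k_1G^{p'}\Big)^{\mu_1}\Big(\iint k_3G^{p'}\Big)^{\frac1{p'}-\mu_1}\\
&\quad\times\Big(\iint k_2F^p\Big)^{\mu_2}\Big(\iint k_3F^p\Big)^{\frac1p-\mu_2}\lesssim\|F\|_p\|G\|_{p'} .\qedhere
\end{align*}
\end{proof}

\section{Solvability of the diffusion-wave equation}

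\subsection{Solution spaces}
Let $q\in(1,\infty)$ and $0<T\le\infty$, and let $w$ belong to the Muckenhoupt class $A_q(\bR)$. Put
$$
\bX^\gamma_\tau(T):=L_q\big((0,T),w\dd t;X^\gamma_\tau\big).
$$
Elements of this space are integrable on bounded time intervals.

\begin{defn}
The space $\cX^{\alpha,\gamma+2}(T)$ consists of those $u\in\bX_0^{\gamma+2}(T)$ which have the form $u=I^\alpha g$ with $g\in\bX^\gamma_2(T)$. We write $\partial_t^\alpha u:=g$ and use the norm $\|u\|_{\bX_0^{\gamma+2}(T)}+\|g\|_{\bX_2^\gamma(T)}$.
\end{defn}

This is a Banach space. For $\alpha\le1$, the identity $u=I^\alpha g$ is equivalent to $I^{1-\alpha}u=I^1g$. So for $q=p$ and $w=1$ we recover \cite[Definition 4.1.(1)]{Seo}. For $\alpha>1$, the identity encodes $u(0)=\partial_tu(0)=0$.

Initial data are taken in the real interpolation spaces
$$
Y_\theta:=(X_0^{\gamma+2},X_2^\gamma)_{\theta,q},\qquad0<\theta<1 .
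$$
If $q=p$, then $Y_\theta$ is the weighted Besov space $\Psi B^{\gamma+2-2\theta}_{p,d-2+2\theta p}(\Omega)$ \cite[Lemma 2.12.(5)]{Seo}.

\subsection{Solvability and functional calculus}
The following two theorems are our main results.

\begin{thm}\label{main}
Let Assumption \ref{ass} hold, and let $\gamma\in\bR$ and $0<\alpha<2-2\omega_*/\pi$.
\begin{enumerate}
\item For each $f\in\bX^\gamma_2(T)$, there is a unique $u\in\cX^{\alpha,\gamma+2}(T)$ with $\partial_t^\alpha u=\Delta u+f$. It satisfies
\begin{equation}\label{est}
\|u\|_{\bX_0^{\gamma+2}(T)}+\|\partial_t^\alpha u\|_{\bX_2^\gamma(T)}\le N\|f\|_{\bX_2^\gamma(T)} .
\end{equation}
If $f\in C_c^\infty((0,\infty)\times\Omega)$, then $u=\cS_\alpha f$ on $(0,T)$.
\item Let $w=|t|^{\sigma q-1}$ with $0<\sigma<1$, and let $j$ range over those elements of $\{0,1\}$ for which $j+\sigma<\alpha$. For $f\in\bX^\gamma_2(T)$ and $u_j\in Y_{(j+\sigma)/\alpha}$, there is a unique $u\in\bX_0^{\gamma+2}(T)$ with $u=\sum_jt^ju_j+I^\alpha(\Delta u+f)$. It satisfies
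$$
\|u\|_{\bX_0^{\gamma+2}(T)}\le N\Big(\|f\|_{\bX^\gamma_2(T)}+\sum_j\|u_j\|_{Y_{(j+\sigma)/\alpha}}\Big).
$$
\end{enumerate}
Here $N$ depends only on the data, $\alpha$, $\gamma$, $q$, and $w$.
\end{thm}

\begin{thm}\label{calculus}
Let Assumption \ref{ass} hold and $\gamma\in\bR$. Let $\cA$ be the operator $-\Delta$ in $X_2^\gamma$ with domain $X_0^{\gamma+2}\cap X_2^\gamma$. Then $\cA$ is sectorial of angle at most $\omega_*$, has dense domain and range, and satisfies
\begin{equation}\label{ell}
\|\cA u\|_{X_2^\gamma}\simeq\|u\|_{X_0^{\gamma+2}} .
\end{equation}
Moreover, $\cA$ has a bounded $H^\infty(\Sigma_{\omega'})$-calculus for each $\omega'\in(\omega_*,\pi)$. That is,
$$
\|\varphi(\cA)\|_{X_2^\gamma\to X_2^\gamma}\le N\sup_{\Sigma_{\omega'}}|\varphi|
$$
for all bounded holomorphic $\varphi$ on $\Sigma_{\omega'}$ with power decay at $0$ and $\infty$. Here $N$ depends only on the data, $\gamma$, and $\omega'$.
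\end{thm}

We first construct a parametrix. With the inverse taken on $\bR^d$, put
\begin{gather*}
v_n:=(\lambda+\ee^{-2n}-\Delta)^{-1}(\zeta_n\Psi^{-1}f),\qquad P_\lambda f:=\sum_n\Psi\eta_nv_n,\\
E_\lambda f:=\sum_n\Big(\ee^{-2n}\Psi\eta_nv_n+2\nabla(\Psi\eta_n)\cdot\nabla v_n+v_n\Delta(\Psi\eta_n)\Big).
\end{gather*}
The sums are locally finite in $\Omega$, and $(\lambda-\Delta)P_\lambda f=f-E_\lambda f$.

\begin{lemma}\label{param}
For $0<\omega<\pi$, $\lambda\in\Lambda_\omega$, $\gamma,\tau\in\bR$, and $0\le\kappa\le2$,
$$
\|P_\lambda f\|_{X^{\gamma+2-\kappa}_{\tau+\kappa}}+\|E_\lambda f\|_{X^{\gamma+1-\kappa}_{\tau+2+\kappa}}\lesssim|\lambda|^{-\kappa/2}\|f\|_{X^\gamma_{\tau+2}} .
$$
\end{lemma}

\begin{proof}
Since $v_n(\ee^n\cdot)=\ee^{2n}(\ee^{2n}\lambda+1-\Delta)^{-1}f_{[n]}$, \eqref{mikhlin} gives
$$
\|v_n(\ee^n\cdot)\|_{H_p^{\gamma+2-\kappa}}\lesssim\ee^{n(2-\kappa)}|\lambda|^{-\kappa/2}\|f_{[n]}\|_{H_p^\gamma} .
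$$
By \eqref{mult}, the rescaled $n$-th term of $\Psi^{-1}E_\lambda f$ is bounded in $H_p^{\gamma+1-\kappa}$ by $N\ee^{-2n}$ times the left side. Now apply \eqref{synth}.
\end{proof}

\begin{lemma}\label{res}
Let Assumption \ref{ass} hold, and let $\omega_*<\omega<\pi$, $\lambda\in\Lambda_\omega$, $|a|\le a_0$, and $\gamma\in\bR$. Then $\lambda-\Delta:X_a^{\gamma+2}\cap X^\gamma_{a+2}\to X^\gamma_{a+2}$ is bijective. Its inverse extends $R_\lambda|_{C_c^\infty(\Omega)}$ and is again denoted by $R_\lambda$. We have $R_\lambda=P_\lambda+R_\lambda E_\lambda$ and
\begin{equation}\label{resest}
\|R_\lambda f\|_{X^{\gamma+2-\kappa}_{a+\kappa}}\lesssim|\lambda|^{-\kappa/2}\|f\|_{X^\gamma_{a+2}},\qquad0\le\kappa\le2 .
\end{equation}
The inverses for different $(a,\gamma)$ agree on intersections.
\end{lemma}

\begin{proof}
Let $\gamma\ge0$. For $f\in C_c^\infty(\Omega)$, \eqref{resest} follows from Theorem \ref{key} and Lemma \ref{local}. Thus $R_\lambda$ extends to a right inverse of $\lambda-\Delta$. It is a left inverse on $C_c^\infty(\Omega)$, and hence everywhere by Lemma \ref{spaces}.

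For $\gamma<0$, Lemma \ref{local} reduces injectivity to the case $\gamma=0$. Suppose that the assertion holds for $\gamma+1$, and let $f\in X^\gamma_{a+2}$. Then $E_\lambda f\in X^{\gamma+1}_{a+2}$, so $u:=P_\lambda f+R_\lambda E_\lambda f$ is defined. It solves $(\lambda-\Delta)u=f$ and satisfies \eqref{resest} by Lemma \ref{param}. Induction covers all $\gamma$. The remaining claims follow from injectivity and Lemma \ref{spaces}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{calculus}]
Write $X:=X_2^\gamma$ and fix $\omega\in(\omega_*,\omega')$. Sectoriality is \eqref{resest} with $a=0$ and $\kappa=2$. Taking $\kappa=0$ and $f=(\lambda-\Delta)u$, and letting $\lambda\searrow0$, gives \eqref{ell}. So $\cA$ is injective. Since $X$ is isometric to a closed subspace of $\ell_p(L_p)$, it is reflexive, and hence $\cA$ has dense range \cite[Proposition 10.1.9]{HNVW}.

Let $\sup|\varphi|\le1$. By Lemma \ref{res},
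\begin{equation}\label{split}
\varphi(\cA)=-\frac1{2\pi i}\int_{\partial\Sigma_\omega}\varphi(z)P_{-z}\dd z-\frac1{2\pi i}\int_{\partial\Sigma_\omega}\varphi(z)R_{-z}E_{-z}\dd z .
\end{equation}

\textbf{Step 1.} By Cauchy's formula, the first operator in \eqref{split} maps $f$ to
$$
\sum_n\Psi\eta_n\,\varphi(\ee^{-2n}-\Delta)(\zeta_n\Psi^{-1}f).
$$
After rescaling, the $n$-th Fourier multiplier has the symbol $\varphi(\ee^{-2n}(1+|\xi|^2))$. Cauchy's estimates give $t^k|\varphi^{(k)}(t)|\le N(k,\omega')$ for $t>0$, so these symbols satisfy Mikhlin's condition uniformly in $n$. By \eqref{synth}, the first operator is bounded on $X$.

\textbf{Step 2.} We claim that for $a,b\in\{-a_0,a_0\}$ and $\lambda\in\Lambda_\omega$,
\begin{equation}\label{ab}
\|R_\lambda E_\lambda f\|_{X^\gamma_{b+2}}\lesssim|\lambda|^{-1+(a-b)/2}\|f\|_{X^\gamma_{a+2}} .
\end{equation}
If $b\ge a$, use Lemma \ref{param} with $\kappa=b-a\le1$, and then \eqref{resest} with $b$ in place of $a$ and $\kappa=2$. If $b<a$, use Lemma \ref{param} with $\kappa=0$, and then \eqref{resest} with $\kappa=2-(a-b)$.

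Write $|\lambda|=\ee^{-2y}$. By \eqref{ab} and \eqref{layers},
$$
\|\zeta_nR_\lambda E_\lambda(\zeta_mf)\|_X\lesssim|\lambda|^{-1}\ee^{a(m-y)-b(n-y)}\|\zeta_mf\|_X .
$$
For each $y$, choose the signs of $a$ and $b$ so that the exponent equals $-a_0|m-y|-a_0|n-y|$. Let $Z$ be the second operator in \eqref{split}. Since $|\mathrm d\lambda|/|\lambda|=2|\mathrm dy|$,
$$
\|\zeta_nZ(\zeta_mf)\|_X\lesssim\int_\bR\ee^{-a_0|m-y|-a_0|n-y|}\dd y\;\|\zeta_mf\|_X\lesssim\ee^{-a_0|n-m|/2}\|\zeta_mf\|_X .
$$
Young's inequality on $\bZ$ and \eqref{layers} give $\|Zf\|_X\lesssim\|f\|_X$.
\end{proof}

To deduce Theorem \ref{main}, we use two known results on a UMD space $X$. See \cite{HNVW} for the notion of $\cR$-boundedness.
\begin{itemize}
\item[(a)] If a sectorial operator $\cA$ with dense domain and range has a bounded $H^\infty(\Sigma_{\omega'})$-calculus, then $\{\lambda(\lambda+\cA)^{-1}:\lambda\in\Lambda_\omega\}$ is $\cR$-bounded for $\omega'<\omega<\pi$ (\cite[Theorem 5.3]{KW}, \cite[Theorem 10.3.4]{HNVW}).
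\item[(b)] Let $M$ be a $C^1$-function on $\bR\setminus\{0\}$ with values in the bounded operators on $X$. If $\{M(\xi),\,\xi M'(\xi):\xi\ne0\}$ is $\cR$-bounded, then $M$ is a Fourier multiplier on $L_q(\bR,w;X)$ for all $q\in(1,\infty)$ and $w\in A_q(\bR)$ \cite[Theorem 1.1]{FHL}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The space $X:=X_2^\gamma$ is UMD, being isometric to a closed subspace of $\ell_p(L_p)$. Put $\omega:=\pi-\alpha\pi/2>\omega_*$. Then $z^\alpha\in\Lambda_\omega$ whenever $\Re z\ge0$ and $z\neq0$.

\textbf{Existence.} By extension by zero and density, we may assume that $T=\infty$ and $f\in C_c^\infty((0,\infty);X)$. Then $\widehat f$ decays faster than any power in $\Re z\ge0$. Let $u$ and $g$ be the inverse Laplace transforms of $R_{z^\alpha}\widehat f(z)$ and $z^\alpha R_{z^\alpha}\widehat f(z)$. By \eqref{resest}, they are continuous with values in the domain of $\cA$ and in $X$, respectively, and vanish for $t\le0$. Comparing transforms gives $u=I^\alpha g$ and $g=\Delta u+f$.

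Moving the line of integration to the imaginary axis, we see that $g$ is obtained from $f$ by the Fourier multiplier $M(\xi):=(i\xi)^\alpha R_{(i\xi)^\alpha}$. Since $\xi M'=\alpha(M-M^2)$, Theorem \ref{calculus}, (a), and (b) give $\|g\|_{\bX^\gamma_2(\infty)}\lesssim\|f\|_{\bX^\gamma_2(\infty)}$. By \eqref{ell}, $\|u(t)\|_{X_0^{\gamma+2}}\lesssim\|g(t)-f(t)\|_X$. This proves \eqref{est}. If $f\in C_c^\infty((0,\infty)\times\Omega)$, the construction coincides with \eqref{dirichlet}.

\textbf{Uniqueness.} We may assume $T<\infty$. Let $u\in\bX_0^{\gamma+2}(T)$ satisfy $u=I^\alpha\Delta u$. Then $u\in L_1((0,T);X_0^{\gamma+2}\cap X)$. Extend $u$ by zero, and put $h:=u-I^\alpha\Delta u$ on $\bR_+$. Then $h=0$ on $(0,T)$, $\ee^{-t}h\in L_1(\bR_+;X)$, and $\widehat u(z)=z^\alpha R_{z^\alpha}\widehat h(z)$ for $\Re z\ge1$. Hence the entire function $\ee^{Tz}\widehat u(z)$ is bounded in $\Re z\ge1$. Since $u$ is supported in $[0,T]$, this function is also bounded in $\Re z\le1$, and it tends to zero as $z\to-\infty$. Liouville's theorem gives $u=0$.

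(2) Apply Lemma \ref{ext} to each $u_j$ and add the results. This gives $v$ and $g$ with $v=\sum_jt^ju_j+I^\alpha g$. Adding to $v$ the solution from (1) with free term $f+\Delta v-g$, we obtain $u$ and the estimate. Uniqueness follows from (1).
\end{proof}

\section{Optimality}

In this section $w=1$.

\subsection{Necessity of the conditions on the domain and the weight}

\begin{thm}\label{converse}
Let $\Psi$ be a regular Harnack function in an open set $\Omega\subsetneq\bR^d$, and let $p\in(1,\infty)$. Assumption \ref{ass} holds if and only if there are $\alpha\in(0,2)$, $q\in(1,\infty)$, and $N$ such that
\begin{equation}\label{zero}
\|\cS_\alpha f\|_{\bX^0_0(\infty)}\le N\|f\|_{\bX^0_2(\infty)}\quad\text{for all }f\in C_c^\infty((0,\infty)\times\Omega).
\end{equation}
\end{thm}

\begin{remark}
Both factors in \eqref{weight} are needed. On $\Omega=(0,1)$ positive superharmonic functions are bounded, so each $\psi^\mu$ is bounded above or bounded away from zero. The weight $x^{\mu_1}(1-x)^{-\mu_2}$ with $\mu_1,\mu_2>0$ is neither.
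\end{remark}

\begin{proof}[Proof of Theorem \ref{converse}]
Assumption \ref{ass} implies \eqref{zero} by Theorem \ref{main}. Conversely, assume \eqref{zero}.

\textbf{Step 1. The Green operator.} Fix a nonzero $0\le\chi\in C_c^\infty(\bR_+)$. For $z>0$ and $g\in C_c^\infty(\Omega)$, take $f(t,x)=\chi(zt)g(x)$. Evaluating the Laplace transform of $\cS_\alpha f$ at $z$, we get
$$
z^{-1}\widehat\chi(1)|R_{z^\alpha}g|_0\le\int_0^\infty\ee^{-zt}|\cS_\alpha f(t)|_0\dd t\lesssim z^{-1/q'}z^{-1/q}|g|_2 .
$$
Thus $|R_\lambda g|_0\lesssim|g|_2$ uniformly in $\lambda>0$. By mollification this holds for all bounded $g$ with compact support in $\Omega$.

For nonnegative such $g$, put $\cG g:=\lim_{\lambda\searrow0}R_\lambda(\rho^{-2}g)$, which is an increasing limit. Extend $\cG$ by monotone convergence and linearity. It is positive, symmetric with respect to $\nu$, and bounded on $L_p(\Psi^{-p}\nu)$. By duality it is bounded on $L_{p'}(\Psi^{p'}\nu)$. For $g$ in either space, $-\Delta\cG g=\rho^{-2}g$. If $g$ is also nonnegative and locally bounded, then $\cG g\in C^1\cap W^2_{2,\mathrm{loc}}$. Comparison with paraboloids and the interior gradient estimate then give
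\begin{gather}
\inf_{B_x}g\lesssim\cG g(x)\lesssim\frac1{|B_x|}\int_{B_x}\cG g\dd y+\sup_{B_x}g,\label{int1}\\
\rho(x)|\nabla\cG g(x)|\lesssim\sup_{B_x}\cG g+\sup_{B_x}g.\label{int2}
\end{gather}

\textbf{Step 2. Factorization.} Partition $\Omega$ into Whitney cubes $Q$, and put $Q^*:=\bigcup_{x\in Q}B_x$. The sets $Q^*$ have bounded overlap, and each meets a bounded number of cubes. On each $Q^*$, both $\rho$ and $\Psi$ are comparable to constants.

Let $\mathcal C$ be the cone of nonnegative $v\in L_{pp'}(\nu)$ which are constant on each cube. For $v\in\mathcal C$, let $Uv$ be the function whose value on $Q$ is
$$
\sup_{Q^*}v+\sup_Q\big(\Psi^{-1}\cG(\Psi v^{p'})\big)^{1/p'}+\sup_Q\big(\Psi\,\cG(\Psi^{-1}v^p)\big)^{1/p} .
$$
The map $U$ is positively homogeneous, and countably subadditive by Minkowski's inequality. By \eqref{int1},
$$
\sup_Q\Psi^{-1}\cG(\Psi v^{p'})\lesssim\frac1{|Q|}\int_{Q^*}\Psi^{-1}\cG(\Psi v^{p'})\dd x+\sup_{Q^*}v^{p'},
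$$
and similarly for the third term. The two bounds for $\cG$ therefore give $\|Uv\|_{L_{pp'}(\nu)}\le N_1\|v\|_{L_{pp'}(\nu)}$.

Take a strictly positive $v_0\in\mathcal C$, and put $v:=\sum_{k\ge0}(2N_1)^{-k}U^kv_0\in\mathcal C$. Then $Uv\le2N_1v$. In particular, the values of $v$ on touching cubes are comparable, so $v$ is a Harnack function. Hence $h_1:=\Psi v^{p'}$ and $h_2:=\Psi^{-1}v^p$ are Harnack functions with
$$
\cG h_i\lesssim h_i\quad(i=1,2),\qquad\Psi=h_1^{1/p'}h_2^{-1/p} .
$$

\textbf{Step 3. Improvement of the exponents.} Put $\phi_i:=\cG h_i$. By \eqref{int1} and \eqref{int2},
$$
\phi_i\simeq h_i,\qquad-\Delta\phi_i\simeq\rho^{-2}\phi_i,\qquad|\nabla\phi_i|\lesssim\rho^{-1}\phi_i .
$$
Thus $\phi_i$ is a strong barrier in the sense of Ancona \cite{An}, and \eqref{hardy} follows from \eqref{ground}. For small $\epsilon>0$,
$$
\Delta\phi_i^{1+\epsilon}=(1+\epsilon)\phi_i^\epsilon\big(\Delta\phi_i+\epsilon\phi_i^{-1}|\nabla\phi_i|^2\big)\le0 .
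$$
So \eqref{weight} holds with $\psi_i:=\phi_i^{1+\epsilon}$, $\mu_1:=\frac1{(1+\epsilon)p'}$, and $\mu_2:=\frac1{(1+\epsilon)p}$.
\end{proof}

\subsection{Sharpness of the order}
Let $d\ge2$, $y:=x_1+ix_2$, and $F(y):=-1/y-i\pi$. The set $\{0<\Im F<\pi\}$ is the crescent between two circles tangent at the origin, with centers $i/(2\pi)$ and $i/(4\pi)$. Put
$$
\Omega:=\{0<\Im F<\pi\}\times(-1,1)^{d-2},\qquad\psi_1:=\Im\ee^F,\qquad\psi_2:=-\Im\ee^{-F} .
$$
This bounded domain satisfies a uniform exterior ball condition, and hence \eqref{hardy} \cite[Subsection 5.1]{Seo}. The functions $\psi_1,\psi_2$ are positive and harmonic, so they are regular Harnack functions.

\begin{thm}\label{sharp}
Let $p,q\in(1,\infty)$, and let $\Psi:=\psi_1^{\mu_1}\psi_2^{-\mu_2}$, with exponents as in \eqref{weight} and $s:=\mu_1+\mu_2>0$. If $2-\frac2\pi\arcsin s\le\alpha<2$, then there are no $T\in(0,\infty]$ and $N$ such that
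\begin{equation}\label{false}
\|u\|_{\bX_0^0(T)}\le N\|\partial_t^\alpha u-\Delta u\|_{\bX^0_2(T)}\quad\text{for all }u\in\cX^{\alpha,2}(T)
\end{equation}
and, in the case $T=\infty$, \eqref{zero} holds. In particular, the conclusion of Theorem \ref{main}.(1) fails for every $T$.
\end{thm}

\begin{proof}
Note that $1<\alpha<2$. Suppose that such $T$ and $N$ exist. We first reduce to finite $T$ and $u\in C_c^\infty((0,\infty)\times\Omega)$. For such $u$, choose $f\in C_c^\infty((0,\infty)\times\Omega)$ by multiplying $\partial_t^\alpha u-\Delta u$ by a cutoff in time which equals $1$ on $[0,1]$. Then $\cS_\alpha f=u$ on $(0,1)$. Letting the cutoff decrease to $1_{[0,1]}$, we see that \eqref{zero} implies the inequality in \eqref{false} with $T=1$. So in all cases that inequality holds for one finite $T$ and all such $u$. By translation in time, it holds with the same $N$ on all shorter intervals. We use $|\cdot|_\tau$ as the norm of $X_\tau^0$.

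\textbf{Step 1. Blow-up at the cusp.} Put $y_n:=-1/(n+i\pi)$ and $r_n:=|y_n|^2$. Then
$$
F(y_n+y_n^2y)-n=\frac y{1+y_ny}\longrightarrow y\quad\text{locally uniformly in }\bC .
$$
Change variables by the similarity $(y,x'')\mapsto(y_n+y_n^2y,r_nx'')$ and by $t\mapsto r_n^{2/\alpha}t$, and multiply $\Psi$ by $\ee^{-sn}$. These operations preserve $N$ and replace $T$ by $r_n^{-2/\alpha}T\to\infty$. The domains and weights converge to
$$
\Omega_\infty:=\{x:0<x_2<\pi\},\qquad\Psi_\infty:=\ee^{sx_1}(\sin x_2)^{\mu_1-\mu_2}.
$$
More precisely, each compact subset of $\Omega_\infty$ lies in the rescaled domains for large $n$, and the weights and distance functions converge uniformly on it. Hence the inequality holds for test functions in $(\Omega_\infty,\Psi_\infty)$, for all finite $T$, with the same $N$. From now on all norms refer to this pair.

\textbf{Step 2. A resolvent estimate.} Let $\Re z>0$ and $v\in C_c^\infty(\Omega_\infty)$. Take a smooth $\chi$ which equals $0$ for $t\le1/2$ and $1$ for $t\ge1$. For $t>0$,
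$$
z^\alpha\ee^{zt}-\partial_t^\alpha(\chi\ee^{zt})=\frac1{\Gamma(2-\alpha)}\int_{-\infty}^{t\wedge1}(t-r)^{1-\alpha}\big((1-\chi(r))\ee^{zr}\big)''\dd r,
$$
and the right side is bounded in $t$. Apply the inequality to $\chi(t)\ee^{zt}v(x)$, cut off after time $T$. Dividing by $\|\ee^{zt}\|_{L_q(0,T)}$ and letting $T\to\infty$ gives
\begin{equation}\label{strip}
|v|_0\le N|(z^\alpha-\Delta)v|_2 .
\end{equation}
Since $\rho$ is bounded, $X_0^2\subset X_2^0$. By continuity and Lemma \ref{spaces}, \eqref{strip} holds for all $v\in X_0^2$ and $\Re z\ge0$.

\textbf{Step 3. Approximate eigenfunctions.} Put $\omega:=\arcsin s$ and
$$
\beta:=\sin\omega+i\cos\omega,\qquad z:=(2\cos\omega)^{1/\alpha}\ee^{i(\pi-\omega)/\alpha} .
$$
The assumption on $\alpha$ says that $(\pi-\omega)/\alpha\le\pi/2$, so $\Re z\ge0$. Moreover $z^\alpha=\beta^2-1$. Hence $v_0:=\ee^{\beta x_1}\sin x_2$ satisfies $\Delta v_0=z^\alpha v_0$.

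Let $x':=(x_1,x_3,\dots,x_d)$ and $v_L:=v_0\,\varphi(x'/L)$, where $0\ne\varphi\in C_c^\infty(\bR^{d-1})$ and $L\ge1$. We have $\rho\simeq\sin x_2$, and
$$
\int_0^\pi(\sin x_2)^{p(1-\mu_1+\mu_2)-2}\dd x_2<\infty
$$
because $\mu_1<1-1/p$. Therefore $v_L\in X_0^2$ and $|v_L|_0\simeq L^{(d-1)/p}$. On the other hand, $|(z^\alpha-\Delta)v_L|_2\lesssim L^{(d-1)/p-1}$. This contradicts \eqref{strip} as $L\to\infty$.
\end{proof}

\begin{remark}
In this example the angle of the $H^\infty$-calculus on $X_2^0$ is exactly $\arcsin(\mu_1+\mu_2)$. With a smaller angle, the proof of Theorem \ref{main} would apply at $\alpha=2-\frac2\pi\arcsin s$.
\end{remark}

\section{Application}\label{sec6}

\subsection{Powers of the boundary distance}
Let $\Omega$ be a domain in $\bR^d$, $d\ge2$. It satisfies $\mathbf{LHMD}(\ell)$, $\ell>0$, if the harmonic measure of $\Omega\cap\partial B(x_0,r)$ in $\Omega\cap B(x_0,r)$, evaluated at $x$, is at most $N(|x-x_0|/r)^\ell$ for all $x_0\in\partial\Omega$ and $r>0$. We use the following facts from \cite[Section 5]{Seo}, where the remaining terms are defined.
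\begin{itemize}
\item[(i)] $\mathbf{LHMD}(\ell)$ implies \eqref{hardy}. It also implies that for each $\ell'\in(0,\ell)$, some superharmonic function is comparable to $\rho^{\ell'}$.
\item[(ii)] Convex domains, and domains with the totally vanishing exterior Reifenberg condition, satisfy $\mathbf{LHMD}(\ell)$ for all $\ell<1$. A bounded domain with an exterior cone condition satisfies it for an $\ell>0$ determined by $d$ and the aperture.
\item[(iii)] If $\Omega^c$ has Aikawa dimension $\beta_0<d-2$, then \eqref{hardy} holds. Moreover, for each $\beta\in(\beta_0,d-2)$, some superharmonic function is comparable to $\rho^{2-d+\beta}$.
\end{itemize}

\begin{corollary}\label{power}
Suppose that one of the following holds:
\begin{enumerate}
\item $\Omega$ satisfies $\mathbf{LHMD}(\ell)$, and $-2-(p-1)\ell<\theta-d<-2+\ell$;
\item $\Omega$ is convex or satisfies the totally vanishing exterior Reifenberg condition, and $-p-1<\theta-d<-1$;
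\item $\Omega^c$ has Aikawa dimension $\beta_0<d-2$, and $\beta_0<\theta<\beta_0+(d-2-\beta_0)p$.
\end{enumerate}
Then Theorem \ref{main} holds for every $\alpha\in(0,2)$, with $X_0^{\gamma+2}=H^{\gamma+2}_{p,\theta}(\Omega)$ and $X_2^\gamma=H^\gamma_{p,\theta+2p}(\Omega)$. For every $\gamma\in\bR$, the operator $-\Delta$ has a bounded $H^\infty$-calculus of angle zero on $H^\gamma_{p,\theta+2p}(\Omega)$.
\end{corollary}

\begin{proof}
Put $\Psi:=\trho^{\,(d-2-\theta)/p}$, so that $X^\gamma_\tau=H^\gamma_{p,\theta+\tau p}(\Omega)$. Use (i)--(iii) with $\ell'$ close to $\ell$ (to $1$ in case (2)), or with $\beta$ close to $\beta_0$. This gives $\Psi\simeq\psi^\mu$ for a superharmonic Harnack function $\psi$ and some $\mu\in(-1/p,1-1/p)$. Since $\rho(y)/\rho(x)\le1+|x-y|/\rho(x)$, the weight $\Psi$ is subexponential. Thus Assumption \ref{ass} holds with $\omega_*=0$.
\end{proof}

\begin{remark}
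For $\gamma=0$, case (2) gives the calculus on $L_p(\Omega,\rho^\beta\dd x)$ for $p-1<\beta<2p-1$. This is the range in the question on Lipschitz domains in \cite{LLRV}. For general bounded Lipschitz domains, case (1) gives $2p-2-(p-1)\ell<\beta<2p-2+\ell$.
\end{remark}

\subsection{Uniform domains}
By Gehring and Osgood \cite{GO}, the quasihyperbolic distance $k_\Omega$ of a uniform domain satisfies
$$
k_\Omega(x,y)\lesssim\log\Big(2+\frac{|x-y|}{\rho(x)\wedge\rho(y)}\Big).
$$

\begin{corollary}
Let $\Psi$ be a regular Harnack function in a uniform domain. If Assumption \ref{ass} holds, or equivalently if \eqref{zero} holds for one pair $(\alpha,q)$, then $\omega_*=0$. In particular, Theorem \ref{main} holds for all $\alpha\in(0,2)$.
\end{corollary}

\begin{proof}
The equivalence is Theorem \ref{converse}. Since $|\nabla\log\Psi|\lesssim\rho^{-1}$, we have $|\log\Psi(x)-\log\Psi(y)|\lesssim k_\Omega(x,y)$. Hence $\Psi$ is subexponential.
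\end{proof}

\appendix
\section{Extension of initial data}

The following lemma is of a standard type; see \cite[Lemma A.2]{Seo} for $\alpha\le1$, $q=p$, and $w=1$.

\begin{lemma}\label{ext}
Let $w=|t|^{\sigma q-1}$ with $0<\sigma<1$, and let $j\in\{0,1\}$ satisfy $j+\sigma<\alpha<2$. For $u_j\in Y_{(j+\sigma)/\alpha}$ there are $v$ and $g$ with $v=t^ju_j+I^\alpha g$ and
$$
\|v\|_{\bX_0^{\gamma+2}(\infty)}+\|g\|_{\bX_2^\gamma(\infty)}\lesssim\|u_j\|_{Y_{(j+\sigma)/\alpha}} .
$$
\end{lemma}

\begin{proof}
By the discrete $J$-method \cite[Sections 3.2 and 3.3]{BL}, $u_j=\sum_{n\in\bZ}c_n$ in $X_0^{\gamma+2}+X_2^\gamma$, where
$$
b_n:=2^{n(j+\sigma)}\big(\|c_n\|_{X_0^{\gamma+2}}+2^{-n\alpha}\|c_n\|_{X_2^\gamma}\big)
$$
satisfies $\|(b_n)\|_{\ell_q}\lesssim\|u_j\|_{Y_{(j+\sigma)/\alpha}}$. Take a smooth $\chi$ which equals $t^j$ on $[0,1]$ and $0$ on $[2,\infty)$. Then $\chi=t^j+I^\alpha h$ with $h:=I^{2-\alpha}\chi''$. We have $h=0$ on $[0,1]$ and $|h(t)|\lesssim t^{j-\alpha}$; for $j=0$ this uses $\int\chi''\dd t=0$. Put
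$$
v(t):=\sum_n2^{nj}\chi(2^{-n}t)c_n,\qquad g(t):=\sum_n2^{n(j-\alpha)}h(2^{-n}t)c_n .
$$
For $2^m\le t<2^{m+1}$,
$$
t^\sigma\|v(t)\|_{X_0^{\gamma+2}}\lesssim\sum_{n\ge m}2^{(m-n)\sigma}b_n,\qquad t^\sigma\|g(t)\|_{X_2^\gamma}\lesssim\sum_{n\le m}2^{(n-m)(\alpha-j-\sigma)}b_n .
$$
Young's inequality gives the estimate and the convergence of both series. The identity $v=t^ju_j+I^\alpha g$ follows by passing to the limit in the partial sums.
\end{proof}

\end{document}
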